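\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathbb{R}^N_+}

\begin{document}
\title[Robin problems beyond the least energy threshold]{Solvability beyond the least energy threshold for semilinear Robin elliptic equations in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scalar field equation in a half-space has a positive finite energy solution under the Neumann condition and has none under the Dirichlet condition. We study the Robin problem which joins these two cases:
\begin{equation*}\begin{cases}
-\Delta u+u=u^p & \mbox{in}\ \R^N_+,\\
\frac{\partial u}{\partial\nu}+\lambda u=0 & \mbox{on}\ \partial\R^N_+,
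\end{cases}\end{equation*}
where $N\geq2$ and $p>1$ is subcritical. Berestycki and Wei showed that the least energy level is attained exactly when $\lambda$ does not exceed a finite number $\lambda_*$. We prove that $\lambda_*$ is never the threshold for the existence of positive solutions, and that whether such a threshold exists at all depends on $p$. If $p\leq\frac{N+3}{N-1}$, there is no positive $H^1$ solution for large $\lambda$. If $p$ is close to the Sobolev exponent, or is large when $N=2$, there is one for every $\lambda\geq0$. As a consequence, the half-space Liouville theorem for the subcritical Lane-Emden equation, valid under both the Dirichlet and the Neumann condition, is false under the Robin condition. The proofs rest on the energy gap between boundary and interior concentration, a logarithmic convexity inequality in the normal variable and an anisotropic Pohozaev identity.
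\end{abstract}
\maketitle
{\small {\bf Keywords:} Robin elliptic problem; Half-space; Liouville theorem; Energy threshold; Trudinger-Moser inequality.}

\section{Introduction}
Our aim in this paper is to find out whether the scalar field equation in a half-space, with a Robin boundary condition, has positive solutions once its least energy level is no longer attained. Such solutions are the possible profiles of boundary spikes in singularly perturbed problems. We start by recalling how the question arises.
\medskip

Let $N\geq2$, and put $p_S=\frac{N+2}{N-2}$ for $N\geq3$ and $p_S=\infty$ for $N=2$. On a smooth bounded domain $\Omega\subset\R^N$, consider for $1<p<p_S$ the problem
\begin{equation}\label{sing}\begin{cases}
-\varepsilon^2\Delta u+u=u^p,\quad u>0 & \mbox{in}\ \Omega,\\
\varepsilon\frac{\partial u}{\partial\nu}+\lambda u=0 & \mbox{on}\ \partial\Omega,
\end{cases}\end{equation}
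where $\nu$ is the outer unit normal. In the Neumann case $\lambda=0$, Ni and Takagi \cite{NT1,NT2} proved that least energy solutions concentrate on the boundary as $\varepsilon\to0$. In the Dirichlet case $\lambda=\infty$, Ni and Wei \cite{NW} proved that they concentrate in the interior. The difference comes from the limit problem
\begin{equation}\label{P}\begin{cases}
-\Delta u+u=u^p,\quad u>0 & \mbox{in}\ \Hs,\\
\frac{\partial u}{\partial\nu}+\lambda u=0 & \mbox{on}\ \partial\Hs,\\
u\in H^1(\Hs),
\end{cases}\end{equation}
where $\Hs=\{x=(x',y):x'\in\R^{N-1},\ y>0\}$. For $\lambda=0$, half of the ground state of $\R^N$ solves \eqref{P}. For $\lambda=\infty$, Esteban and Lions \cite{EL} showed that there is no solution.

The transition between these two regimes was studied by Berestycki and Wei \cite{BW}. Set
\[
E_\lambda(u)=\int_{\Hs}(|\nabla u|^2+u^2)dx+\lambda\int_{\partial\Hs}u^2dx',\qquad
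S_\lambda=\inf_{\|u\|_{p+1}=1}E_\lambda(u),
\]
the infimum being taken in $H^1(\Hs)$. A multiple of a nonnegative minimizer solves \eqref{P}. For the power nonlinearity, their half-space result reads as follows.
\vskip0.2cm

\noindent\textbf{Theorem A.} (\cite{BW}) \textit{Let $N\geq2$ and $1<p<p_S$. There is $\lambda_*\in(1,\infty)$ such that $S_\lambda$ is attained for $0\leq\lambda\leq\lambda_*$ and is not attained for $\lambda>\lambda_*$.}
\vskip0.2cm

They deduced that the least energy spike of \eqref{sing} stays near the boundary if $\lambda\leq\lambda_*$ and moves to the interior if $\lambda>\lambda_*$.

Theorem A concerns minimizers only, and leaves open the solvability of \eqref{P} for $\lambda>\lambda_*$. When $N=1$, every solution is a translate of the soliton, and one exists exactly for $\lambda<1$. Together with the theorem of Esteban and Lions, this suggests two questions. Is $\lambda_*$ the exact threshold for the solvability of \eqref{P}? If not, do solutions at least disappear when $\lambda$ is large?
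\vskip0.2cm

The second question is tied to a Liouville problem, so we also recall the relevant facts on the Lane-Emden equation $-\Delta U=U^p$ with $1<p<p_S$. Gidas and Spruck proved that it has no positive solution in $\R^N$ \cite{GS1}, and none in $\Hs$ under the Dirichlet condition \cite{GS2}. The Neumann case follows by even reflection. Rescaling \eqref{P} by the length $1/\lambda$ and letting $\lambda\to\infty$ leads to the remaining case
\begin{equation}\label{LE}\begin{cases}
-\Delta U=U^p,\quad U>0 & \mbox{in}\ \Hs,\\
\frac{\partial U}{\partial\nu}+U=0 & \mbox{on}\ \partial\Hs.
\end{cases}\end{equation}

We now state our results. As far as we know, the two questions above have not been answered before. The first theorem shows that the answer to the second one can be negative.

\begin{theorem}\label{thm1}
For every $N\geq2$ there is $p_0=p_0(N)<p_S$ such that, if $p_0<p<p_S$, then \eqref{P} has a solution for every $\lambda\in[0,\infty)$.
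\end{theorem}

\begin{remark}
The point is that $p_0$ does not depend on $\lambda$. The proof uses the fact that a bubble on the boundary costs half as much as an interior one, as in the work of Adimurthi and Mancini \cite{AM} and Wang \cite{Wa} on critical Neumann problems. We combine it with the penalization of del Pino and Felmer \cite{dPF}, in the form with a Hardy potential used by Moroz and Van Schaftingen \cite{MV}. The closest phenomenon known to us was found by D\'avila and Topp \cite{DT}: in bounded planar domains, the Liouville equation with a large Robin coefficient has solutions concentrating near the boundary.
\end{remark}

The answer to the first question is negative for all exponents.

\begin{theorem}\label{thm2}
Let $N\geq2$ and $1<p<p_S$. There is $\delta>0$ such that \eqref{P} has a solution for every $\lambda\in[0,\lambda_*+\delta)$.
\end{theorem}

On the other hand, Theorem \ref{thm1} does not extend down to the Sobolev exponent of dimension $N+1$.

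\begin{theorem}\label{thm3}
Let $N\geq2$ and $1<p\leq\frac{N+3}{N-1}$. There is $\lambda^*=\lambda^*(N,p)<\infty$ such that \eqref{P} has no solution for $\lambda>\lambda^*$.
\end{theorem}

No uniform bound on the energy or on the Morse index is assumed here, and the range includes the cubic equation in dimensions two and three. The key to Theorems \ref{thm2} and \ref{thm3} is that $y\mapsto\int u^2(x',y)dx'$ is logarithmically convex up to an error controlled by $\|u(\cdot,y)\|_\infty^{p-1}$. This also gives $\|u\|_\infty\geq c\lambda^{2/(p-1)}$ for every solution, so the solutions of Theorem \ref{thm1} blow up as the boundary condition approaches the Dirichlet one. Their blow-up limits give the second part of our last result.

\begin{theorem}\label{thm4}
Let $N\geq2$.

(i) If $1<p\leq\frac{N+3}{N-1}$, then \eqref{LE} has no solution in $C^2(\overline{\Hs})\cap L^{p+1}(\Hs)$.

(ii) If $p_0<p<p_S$, then \eqref{LE} has a bounded solution in $C^2(\overline{\Hs})\cap L^{p+1}(\Hs)$.
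\end{theorem}

\begin{remark}
Our $p_0$ is not explicit. For $\frac{N+3}{N-1}<p\leq p_0$ we do not decide whether \eqref{P} is solvable for large $\lambda$. Proposition \ref{blowup} shows that this can happen only if \eqref{LE} has a solution in $L^{p+1}(\Hs)$.
\end{remark}

The paper has the following structure. In Section 2 we solve a penalized problem, remove the penalization uniformly in $\lambda$, and prove Theorem \ref{thm1}. Section 3 collects estimates valid for all solutions. In Section 4 we prove Theorem \ref{thm2} by local minimization. Section 5 contains the blow-up analysis and the proofs of Theorems \ref{thm3} and \ref{thm4}.

\section{The Proof of Theorem \ref{thm1}}
We first fix some notation for the whole paper. Put
\[
q=p+1,\qquad M=\frac{2(p+1)}{p-1}.
\]
Then $\frac1M=\frac12-\frac1q$, and $p<p_S$ is equivalent to $M>N$. An integral without a domain is taken over $\Hs$, and $\int_\partial$ is the integral over $\partial\Hs$. For $m>0$ and $\gamma\geq0$ we consider
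\begin{equation}\label{Pm}
-\Delta u+mu=u^p\ \mbox{ in }\Hs,\qquad u_y=\gamma u\ \mbox{ on }\partial\Hs,\qquad 0<u\in H^1(\Hs).
\end{equation}
If $u$ solves \eqref{Pm}, then $t^{2/(p-1)}u(tx)$ solves it with $(m,\gamma)$ replaced by $(t^2m,t\gamma)$.

For $u\in H^1(\Hs)$, let $u^*(\cdot,y)$ be the symmetric decreasing rearrangement of $|u(\cdot,y)|$ in $\R^{N-1}$. This operation does not increase the Dirichlet integral (see \cite{BS}), and it preserves the Lebesgue norms on the horizontal hyperplanes, including the $L^2$ norm of the trace. We write $\mathcal K=\{u\in H^1(\Hs):u=u^*\}$.
\medskip

Theorem A covers $\lambda\leq1$. By scaling, it remains to solve \eqref{Pm} with $\gamma=1$ for every $m\in(0,1]$. In this section we set
\[
\|u\|^2=\int(|\nabla u|^2+mu^2)+\int_\partial u^2.
\]
Expanding $\int\big(u_y-\frac{u}{2(1+y)}\big)^2\geq0$ and integrating by parts gives a Hardy inequality which is uniform in $m$:
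\begin{equation}\label{hardy}
\int\frac{u^2}{(1+y)^2}\leq4\|u\|^2.
\end{equation}
Let $D=\{x\in\Hs:|x|<1\}$ and $\rho(x)=|x+e_N|\geq1+y$. Define
\[
H=+\infty\ \mbox{ in }D,\qquad H=\frac1{16\rho^2}\ \mbox{ in }\Hs\setminus D.
\]
The function $H$ is nonincreasing in $|x'|$, and \eqref{hardy} yields
\begin{equation}\label{Hsmall}
\int_{\Hs\setminus D}Hu^2\leq\frac14\|u\|^2.
\end{equation}
The penalized nonlinearity and the associated $C^1$ functional on $H^1(\Hs)$ are
\[
g(x,s)=\min\{s_+^{p-1},H(x)\}s_+,\qquad J(u)=\frac12\|u\|^2-\int G(x,u),
\]
where $G(x,s)=\int_0^sg(x,t)dt$. Since $g(x,s)/s$ is nondecreasing for $s>0$, we have $G\leq\frac12gs$, and
\begin{equation}\label{ray}
J(u)=\max_{t\geq0}J(tu)\quad\mbox{whenever } u\geq0 \mbox{ and }\|u\|^2=\int g(x,u)u.
\end{equation}
Finally, put
\[
T_p=\inf\big\{E_1(\varphi):0\leq\varphi\in H^1(\Hs),\ \varphi=0\mbox{ outside }D,\ \|\varphi\|_q=1\big\}.
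\]

\begin{lemma}\label{mp}
For $1<p<p_S$ and $0<m\leq1$, the functional $J$ has a positive critical point $u=u_{p,m}\in\mathcal K$ such that
\begin{equation}\label{level}
\frac34\|u\|^2\leq MJ(u)\leq T_p^{M/2}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\frac1qgs-G=0$ in $D$ and $\frac1qgs-G\geq-\frac1MHs^2$ outside $D$. Hence, by \eqref{Hsmall},
\begin{equation}\label{coer}
J(v)-\frac1qJ'(v)v\geq\frac3{4M}\|v\|^2\quad\mbox{for all }v\in H^1(\Hs),
\end{equation}
so Palais-Smale sequences are bounded. The map $v\mapsto g(\cdot,v)$ is compact from $H^1(\Hs)$ to its dual, because $p<p_S$ and $H\to0$ at infinity. Thus $J$ satisfies the Palais-Smale condition. Moreover, $J(v)\geq\frac12\|v\|^2-C\|v\|^q$ with $C=C(N,p,m)$.

Let $c>0$ be the mountain pass level over the paths joining $0$ to $\{J<0\}$. The rays through functions vanishing outside $D$ give $Mc\leq T_p^{M/2}$. By the mountain pass theorem there is a critical point $v$ at level $c$, and $v>0$ by the maximum principle. In particular $J(tv)\to-\infty$ as $t\to\infty$.

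Write $G(x,tv)=\int_0^\infty g(x,s)\mathbf 1_{\{tv>s\}}ds$. As $g(\cdot,s)$ is nonincreasing in $|x'|$, we get $\int G(x,tv^*)\geq\int G(x,tv)$. By \eqref{ray}, $J(tv^*)\leq J(tv)\leq c$ for all $t\geq0$. Therefore a segment of the ray through $v^*$ is an optimal path. Such a path contains a critical point $u$ at level $c$, since otherwise the deformation lemma \cite[Lemma 2.3]{Wi} would push it below $c$. Then $u\in\mathcal K$, and \eqref{level} follows from \eqref{coer}.
\end{proof}

For $N\geq3$, let $S$ be the best constant in $S\|v\|_{2^*}^2\leq\|\nabla v\|_2^2$ on $\R^N$, where $2^*=\frac{2N}{N-2}$.

\begin{lemma}\label{test}
If $N\geq3$, then $\limsup_{p\to p_S}T_p^{M/2}\leq\frac12S^{N/2}$. If $N=2$, then $\limsup_{p\to\infty}pT_p^{M/2}\leq4\pi e$.
\end{lemma}
\begin{proof}
Let $N\geq3$. Take a nonnegative radial $\varphi\in C_c^\infty(\R^N)$ whose Sobolev quotient is close to $S$. Restriction to $\Hs$ multiplies this quotient by $2^{-2/N}$. For $\varphi_r=r^{-(N-2)/2}\varphi(\cdot/r)$ we have $\int\varphi_r^2+\int_\partial\varphi_r^2=O(r)$. Letting first $p\to p_S$ and then $r\to0$ gives $\limsup T_p\leq2^{-2/N}S$. The claim follows since $M\to N$.

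Let $N=2$ and $\varphi=\min\{1,\frac4q\log_+\frac1{|x|}\}$. Then $\int|\nabla\varphi|^2=\frac{4\pi}q$, $\int\varphi^2+\int_\partial\varphi^2=O(q^{-2})$ and $\int\varphi^q\geq\frac\pi2e^{-q/2}$. Hence $T_p\leq(4\pi e+o(1))/q$, and $T_p^{M/2}\leq T_p$ for large $p$.
\end{proof}

The next lemma is the main step. Let $\Gamma=\{x\in\overline{\Hs}:|x|=1\}$, and note that $u_{p,m}\in C^1(\overline{\Hs})$ by elliptic regularity.

\begin{lemma}\label{small}
As $p\to p_S$, we have $\max_\Gamma u_{p,m}\to0$ uniformly in $m\in(0,1]$.
\end{lemma}
\begin{proof}
It suffices to consider sequences $p_k\to p_S$ and $m_k\to m\in[0,1]$. Put $u_k=u_{p_k,m_k}$, and let $g_k$, $J_k$, $M_k$ and $\|u_k\|$ refer to these parameters. Lemmas \ref{mp} and \ref{test} give
\begin{equation}\label{gap}
\begin{aligned}
\limsup_{k\to\infty}\|u_k\|^2&\leq\tfrac23S^{N/2}&&\mbox{if }N\geq3,\\
\limsup_{k\to\infty}p_k\|u_k\|^2&\leq\tfrac23\cdot8\pi e&&\mbox{if }N=2.
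\end{aligned}
\end{equation}
We divide the argument into three steps.
\medskip

\emph{Step 1.} We show that $u_k\rightharpoonup0$ in $H^1(B_R\cap\Hs)$ for every $R$. For $N=2$ the convergence is even strong, by \eqref{gap} and \eqref{hardy}.

Let $N\geq3$, and suppose that a subsequence converges weakly in these spaces, and almost everywhere, to $u\not\equiv0$. Let $g$, $G$, $J$ and $\|\cdot\|$ correspond to $(p_S,m)$. By lower semicontinuity, $\|u\|<\infty$ and $u\in L^{2^*}(\Hs)$. The functions $g_k(\cdot,u_k)$ are locally bounded in $L^{2N/(N+2)}$ and converge almost everywhere, so $u$ is a weak solution of the limit penalized problem. Test it with $u\zeta_R^2$, where
\begin{equation}\label{cutoff}
\zeta_R=\zeta(\cdot/R),\qquad \zeta\in C_c^\infty(B_2),\quad 0\leq\zeta\leq1,\quad\zeta=1\mbox{ in }B_1.
\end{equation}
Since $u\in L^{2^*}$, we have $\int u^2|\nabla\zeta_R|^2\to0$ as $R\to\infty$, and so $\|u\|^2=\int g(x,u)u$.

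Even reflection gives $\int|\nabla u|^2\geq2^{-2/N}S\|u\|_{2^*}^2$, and the constant improves to $S$ if the trace of $u$ vanishes. In either case $\|u\|^2>2^{-2/N}S\|u\|_{2^*}^2$. By \eqref{ray},
\[
J(u)\geq\max_{t\geq0}\Big(\frac{t^2}2\|u\|^2-\frac{t^{2^*}}{2^*}\int u^{2^*}\Big)>\frac{S^{N/2}}{2N}.
\]
However, Fatou's lemma and Lemmas \ref{mp} and \ref{test} give
\[
J(u)=\int\Big(\frac12g(x,u)u-G(x,u)\Big)\leq\liminf_{k\to\infty}J_k(u_k)\leq\frac{S^{N/2}}{2N},
\]
which is a contradiction.
\medskip

\emph{Step 2.} We treat the points of $\Gamma$ with $|x'|\geq\frac12$. Let $a_k(y)$ be the mean of $u_k(\cdot,y)$ over $\{|x'|<\frac12\}$. By Step 1, $a_k\rightharpoonup0$ in $H^1(0,1)$, hence $a_k\to0$ uniformly on $[0,1]$. Since $u_k\in\mathcal K$, we have $u_k(x',y)\leq a_k(y)$ for $|x'|\geq\frac12$, which settles these points.
\medskip

\emph{Step 3.} Let $B''\subset B'\subset B$ be the balls with center $e_N$ and radii $\frac14$, $\frac12$, $\frac34$. At the remaining points of $\Gamma$ we have $(0,y)\in B''$ and $u_k(x',y)\leq u_k(0,y)$. So it is enough to prove that $\sup_{B''}u_k\to0$. Here we use that the bounds \eqref{gap} lie below the cost of interior concentration.

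Let $N\geq3$ and $V_k=g_k(\cdot,u_k)/u_k$, so that $-\Delta u_k\leq V_ku_k$. From $V_k\leq u_k^{p_k-1}$ we get $\int V_k^{M_k/2}\leq\int V_ku_k^2=\|u_k\|^2$. Since $M_k\to N$, H\"older's inequality and \eqref{gap} give $\theta<1$ such that $\|V_k\|_{L^{N/2}(B)}\leq\theta S$ for large $k$. We now argue as Brezis and Kato \cite{BK}. Fix $s\in(1,2^*/2)$ with $\frac{2s-1}{s^2}>\theta$, and $\eta\in C_c^\infty(B)$ with $\eta=1$ in $B'$. Testing with $\eta^2u_k^{2s-1}$ and writing $v=u_k^s$, we obtain
\[
\frac{2s-1}{s^2}\int\eta^2|\nabla v|^2+\frac2s\int\eta v\nabla\eta\cdot\nabla v\leq\int V_k\eta^2v^2\leq\theta\int|\nabla(\eta v)|^2.
\]
By Young's inequality, $\int|\nabla(\eta v)|^2\leq C\int_Bu_k^{2s}\leq C$. Thus $u_k$ is bounded in $L^{2^*s}(B')$, and $V_k\leq1+u_k^{4/(N-2)}$ is bounded in $L^{sN/2}(B')$. The local maximum estimate for subsolutions with coefficients in $L^r$, $r>N/2$ (\cite[Theorem 4.1]{HL}), and Step 1 yield
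\[
\sup_{B''}u_k\leq C\|u_k\|_{L^2(B')}\to0.
\]

Let $N=2$. Moser's inequality \cite{Mo} states that $\int_Be^{4\pi v^2}\leq C$ for $v\in H_0^1(B)$ with $\|\nabla v\|_2\leq1$. Together with $z^{t/2}\leq(\frac t{2e})^{t/2}e^z$ for $z\geq0$, it gives the following estimate, as in Ren and Wei \cite{RW}:
\[
\|v\|_{L^t(B)}\leq C^{1/t}\Big(\frac t{8\pi e}\Big)^{1/2}\|\nabla v\|_{L^2(B)},\qquad v\in H_0^1(B),\ t\geq2.
\]
Write $u_k=v_k+h_k$ in $B$, with $v_k\in H_0^1(B)$ and $h_k$ harmonic. Then $\|\nabla v_k\|_2\leq\|u_k\|$. Also $h_k\to0$ in $H^1(B)$, hence uniformly in $B'$. With $t_k=\frac54p_k$, we deduce from \eqref{gap} that
\[
\limsup_{k\to\infty}\|u_k\|_{L^{t_k}(B')}\leq\Big(\frac54\cdot\frac23\Big)^{1/2}<1.
\]
Therefore $u_k^{p_k}\to0$ in $L^{5/4}(B')$. Since $-\Delta u_k\leq u_k^{p_k}$, the local maximum estimate gives
\[
\sup_{B''}u_k\leq C\big(\|u_k\|_{L^2(B')}+\|u_k^{p_k}\|_{L^{5/4}(B')}\big)\to0.\qedhere
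\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{small}, we can choose $p_0\in[\frac{N+3}{N-1},p_S)$ such that, for $p_0<p<p_S$ and $0<m\leq1$, the function $u=u_{p,m}$ satisfies
\[
u\leq2^{-N/2}\kappa\ \mbox{ on }\Gamma,\qquad\mbox{where }\kappa=2^{1-N}.
\]
The function $h=(1+y)\rho^{-N}$ is harmonic in $\Hs$. Hence $\Phi=h^{1/2}$ satisfies
\[
-\Delta\Phi=\frac14|\nabla\log h|^2\Phi=\frac14\Big(\frac1{(1+y)^2}+\frac{N(N-2)}{\rho^2}\Big)\Phi\geq H\Phi\quad\mbox{in }\Hs\setminus D.
\]
Moreover, $\Phi_y\leq\frac12\Phi$ on $\partial\Hs$, $\Phi\geq2^{-N/2}$ on $\Gamma$, $\nabla\Phi\in L^2(\Hs)$ and $\Phi\in L^2(\partial\Hs)$.

Let $w=(u-\kappa\Phi)_+$ outside $D$ and $w=0$ in $D$. Then $0\leq w\leq u$ and $w\in H^1(\Hs)$. We test the equation for $u$ and the inequalities for $\kappa\Phi$ with $w\zeta_R$, subtract, and let $R\to\infty$. Using $g(x,u)\leq Hu$ and \eqref{Hsmall}, we find
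\[
\|w\|^2\leq\int_{\Hs\setminus D}Hw^2\leq\frac14\|w\|^2.
\]
So $w=0$, that is, $u\leq\kappa\Phi\leq\kappa\rho^{-(N-1)/2}\leq1$ outside $D$. Since $p-1\geq\frac4{N-1}$, it follows that
\[
u^{p-1}\leq\kappa^{4/(N-1)}\rho^{-2}=H\quad\mbox{in }\Hs\setminus D.
\]
Thus $g(x,u)=u^p$ everywhere, and $u$ solves \eqref{Pm} with $\gamma=1$. For $\lambda\geq1$ we take $m=\lambda^{-2}$, and $\lambda^{2/(p-1)}u(\lambda x)$ solves \eqref{P}.
\end{proof}

\section{Some necessary lemmas}
In this section $1<p<p_S$ is arbitrary. By standard elliptic theory, a solution of \eqref{Pm} is smooth and positive in $\overline{\Hs}$, belongs to $H^2(\Hs)$ and tends to zero at infinity. Testing the equation with $u$ shows that $\|u\|_\infty^{p-1}\geq m$.

The first lemma combines a Hamiltonian identity (see Gui \cite{Gu}) with the logarithmic convexity method of Agmon and Nirenberg \cite{AN}.

\begin{lemma}\label{growth}
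If $u$ solves \eqref{Pm}, then for every $y>0$,
\begin{equation}\label{growth1}
\gamma\leq\sup_{x'\in\R^{N-1}}\frac{u_y(x',y)}{u(x',y)}+\frac2M\int_0^y\|u(\cdot,t)\|_\infty^{p-1}dt.
\end{equation}
In particular, $\gamma\leq C_N\|u\|_\infty^{(p-1)/2}$ with $C_N$ depending only on $N$.
\end{lemma}
\begin{proof}
Write $\langle f\rangle(y)=\int_{\R^{N-1}}f(x',y)dx'$. Multiplying the equation by $u_y$ shows that
\[
\Big\langle|\nabla_{x'}u|^2-u_y^2+mu^2-\frac2qu^q\Big\rangle
\]
is independent of $y$. It is integrable on $(0,\infty)$, so it vanishes. Using the equation once more, we get
\[
\langle uu_y\rangle'=\big\langle u_y^2+|\nabla_{x'}u|^2+mu^2-u^q\big\rangle=2\langle u_y^2\rangle-\frac2M\langle u^q\rangle.
\]
Let $r=\langle uu_y\rangle/\langle u^2\rangle$. By the Cauchy-Schwarz inequality,
\[
r'=2\Big(\frac{\langle u_y^2\rangle}{\langle u^2\rangle}-r^2\Big)-\frac2M\frac{\langle u^q\rangle}{\langle u^2\rangle}\geq-\frac2M\|u(\cdot,y)\|_\infty^{p-1}.
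\]
Since $r(0)=\gamma$ and $r(y)$ is a weighted mean of $u_y/u$, this proves \eqref{growth1}.

The last assertion is scale invariant, so we may assume $\|u\|_\infty=1$. Then $m\leq1$ and $|\Delta u|\leq u$. Harnack's inequality and the interior gradient estimate give $|\nabla u|\leq C(N)u$ on $\{y=1\}$, and we apply \eqref{growth1} with $y=1$.
\end{proof}

Next we show that, for $\lambda>1$, solutions cannot move away from the boundary.

\begin{lemma}\label{escape}
Let $\lambda>1$. No sequence of solutions of \eqref{P} tends to zero uniformly on every slab $\{0<y<L\}$.
\end{lemma}
\begin{proof}
Suppose that $\{u_k\}$ is such a sequence, and fix $R>0$. By \eqref{growth1} there are points $x_k=(x_k',2R)$ at which $\partial_yu_k/u_k\geq\lambda-o(1)$. By Harnack's inequality and elliptic estimates, a subsequence of $u_k(x_k+\cdot)/u_k(x_k)$ converges in $C^1_{loc}(B_{2R})$ to a positive function $v$ with
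\[
\Delta v=v,\qquad v(0)=1,\qquad v_y(0)\geq\lambda.
\]
The component of $v$ along a spherical harmonic solves a radial ODE whose solutions regular at the origin form a one-dimensional space. Comparing $v$ with the solution $e^y$, we obtain
\[
\int_{\mathbb S^{N-1}}v(R\omega)d\omega=\int_{\mathbb S^{N-1}}e^{R\omega_N}d\omega
\]
and
\[
\int_{\mathbb S^{N-1}}\omega_Nv(R\omega)d\omega=v_y(0)\int_{\mathbb S^{N-1}}\omega_Ne^{R\omega_N}d\omega.
\]
Since $v>0$ and $\omega_N\leq1$, it follows that
\[
\lambda\leq\frac{\int_{\mathbb S^{N-1}}e^{R\omega_N}d\omega}{\int_{\mathbb S^{N-1}}\omega_Ne^{R\omega_N}d\omega}.
\]
The right-hand side tends to $1$ as $R\to\infty$, which contradicts $\lambda>1$.
\end{proof}

The last lemma replaces an energy bound. We use the integral form of the moving plane method, as in Terracini \cite{Te}, and then a stability estimate of the type used by Farina \cite{Fa}.

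\begin{lemma}\label{stable}
Let $u$ solve \eqref{Pm}. After a translation in $x'$, $u$ is even in each $x_i$, $1\leq i\leq N-1$, and decreasing in $|x_i|$. If a ball $B_{2r}(z)$ does not meet $\{x_i=0\}$ for some such $i$, then
\begin{equation}\label{local}
\int_{B_r(z)\cap\Hs}u^q\leq Cr^{N-M},
\end{equation}
where $C$ depends only on $N$ and $p$.
\end{lemma}
\begin{proof}
Fix $i$. Let $u^t$ be the reflection of $u$ in $\{x_i=t\}$, and put $A_t=\{x\in\Hs:x_i>t,\ u>u^t\}$ and $w=(u-u^t)\mathbf 1_{A_t}$. Test the difference of the equations for $u$ and $u^t$ with $w$. The boundary term $\gamma\int_\partial w^2$ is nonnegative, so the Sobolev and H\"older inequalities give
\[
c\|w\|_q^2\leq p\int u^{p-1}w^2\leq p\|u\|_{L^q(A_t)}^{p-1}\|w\|_q^2
\]
with $c>0$ independent of $t$. Hence $A_t$ is empty whenever $\int_{A_t}u^q$ is small enough, in particular for large $t$. Since $u\in L^q$, it is nonempty for very negative $t$.

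Let $t_0$ be the least number such that $A_t=\emptyset$ for all $t\geq t_0$. If $u\not\equiv u^{t_0}$, then $u<u^{t_0}$ in $\{x_i>t_0\}\cap\Hs$ by the strong maximum principle. By dominated convergence, $\int_{A_t}u^q\to0$ as $t\to t_0$, contrary to the choice of $t_0$. Thus $u\equiv u^{t_0}$, and we may assume $t_0=0$.

In $\{x_i>0\}$, the function $v=-\partial_iu$ is a nontrivial nonnegative solution of the linearized Robin problem. By the strong maximum principle and Hopf's lemma, $v>0$ in $\{x_i>0,\ y\geq0\}$. Let $\eta\in C_c^1(\R^N)$ be supported in $\{x_i>0\}$. Testing the equation for $v$ with $(u\eta)^2/v$ gives
\[
p\int u^q\eta^2\leq\int\big(|\nabla(u\eta)|^2+mu^2\eta^2\big)+\gamma\int_\partial u^2\eta^2=\int u^q\eta^2+\int u^2|\nabla\eta|^2,
\]
where the equality comes from testing \eqref{Pm} with $u\eta^2$. Take $\eta=\xi^{M/2}$ with $\xi\geq0$ a smooth cut-off function. As $M-2=2M/q$, H\"older's inequality yields $\int u^q\xi^M\leq C(p)\int|\nabla\xi|^M$. This proves \eqref{local}, the case $\{x_i<0\}$ following by symmetry.
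\end{proof}

\section{Proof of Theorem \ref{thm2}}
We obtain the solutions as local minimizers of $E_\lambda$ on the unit sphere of $L^q$. For $L>0$ define
\[
\sigma_L(u)=\int_{\{0<y<L\}}|u|^q,\qquad \mathcal A_L=\Big\{u\in H^1(\Hs):\|u\|_q=1,\ \sigma_L(u)\geq\frac12\Big\},
\]
and $S_{\lambda,L}=\inf_{\mathcal A_L}E_\lambda$. By rearrangement, minimizing sequences can be chosen in $\mathcal K$.

For $u\in\mathcal K$ we have
\[
u^2(x',y)\leq C|x'|^{1-N}\|u(\cdot,y)\|_2^2\leq C|x'|^{1-N}\|u\|_{H^1}^2.
\]
Since $q>2$, this and Rellich's theorem show that bounded subsets of $\mathcal K$ are relatively compact in $L^q$ of every slab.

\begin{lemma}\label{compact}
If $S_{\lambda,L}<2^{2/M}S_\lambda$, then every minimizing sequence for $S_{\lambda,L}$ in $\mathcal K$ has a subsequence converging in $H^1(\Hs)$.
\end{lemma}
\begin{proof}
Along a subsequence, $u_k\rightharpoonup u$ in $H^1(\Hs)$, $u_k\to u$ almost everywhere, and $\sigma_L(u)\geq\frac12$. Thus $u/\|u\|_q\in\mathcal A_L$ and $t=1-\|u\|_q^q\in[0,\frac12]$. By the Brezis-Lieb lemma \cite{BL}, $\|u_k-u\|_q^q\to t$. Hence
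\begin{align*}
S_{\lambda,L}=E_\lambda(u)+\lim_{k\to\infty}E_\lambda(u_k-u)&\geq(1-t)^{2/q}S_{\lambda,L}+t^{2/q}S_\lambda\\
&\geq(1-t)S_{\lambda,L}+2^{2/M}tS_\lambda.
\end{align*}
This forces $t=0$. Then $E_\lambda(u)\geq S_{\lambda,L}$, and so $E_\lambda(u_k-u)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If the theorem fails, then by Theorem A there are $\lambda_j\downarrow\lambda_*$ for which \eqref{P} has no solution. We reach a contradiction in two steps.
\medskip

\emph{Step 1.} For every large $L$, we find a minimizer $z_L\in\mathcal K$ of $S_{\lambda_*}$ with $\sigma_L(z_L)=\frac12$. Let $w$ be a minimizer of $S_{\lambda_*}$, and let $L$ be so large that $w\in\mathcal A_L$. For $\lambda\geq\lambda_*$,
\begin{equation}\label{squeeze}
S_{\lambda_*}\leq S_\lambda\leq S_{\lambda,L}\leq S_{\lambda_*}+(\lambda-\lambda_*)\int_\partial w^2.
\end{equation}
By Lemma \ref{compact}, $S_{\lambda_j,L}$ is attained at some $u_j\in\mathcal K$ for large $j$. If $\sigma_L(u_j)>\frac12$, then $u_j$ is a local minimizer of $E_{\lambda_j}$ on $\{\|u\|_q=1\}$, and a multiple of $u_j$ solves \eqref{P} with $\lambda=\lambda_j$. This is excluded, so $\sigma_L(u_j)=\frac12$. By \eqref{squeeze}, $\{u_j\}$ is a minimizing sequence for $S_{\lambda_*,L}=S_{\lambda_*}$. Lemma \ref{compact} provides the required limit $z_L$.
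\medskip

\emph{Step 2.} Let $L\to\infty$ along a sequence such that $z_L\to z$ weakly in $H^1(\Hs)$ and almost everywhere. For every $R$ we have $\sigma_R(z)\leq\frac12$, so $a=\|z\|_q^q\leq\frac12$. The splitting used in Lemma \ref{compact} gives $1\geq a^{2/q}+(1-a)^{2/q}$, whence $a=0$. Therefore $z_L\to0$ in $L^q$ of every slab.

The functions $S_{\lambda_*}^{1/(p-1)}z_L$ solve \eqref{P} with $\lambda=\lambda_*$ and are bounded in $H^1(\Hs)$. Since $p<p_S$, elliptic estimates bound them and their gradients uniformly in $\Hs$. Hence they tend to zero uniformly on every slab. As $\lambda_*>1$, this contradicts Lemma \ref{escape}.
\end{proof}

\section{Proofs of Theorems \ref{thm3} and \ref{thm4}}
We use two known results on $-\Delta U=U^p$ with $1<p<p_S$. The first is that there is no positive solution in $\R^N$ \cite{GS1}. The second is the estimate of Pol\'a\v cik, Quittner and Souplet \cite{PQS}: a nonnegative classical solution in a domain $\Omega\neq\R^N$ satisfies
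\begin{equation}\label{pqs}
U(x)\leq C(N,p)\operatorname{dist}(x,\partial\Omega)^{-2/(p-1)}.
\end{equation}

\begin{proposition}\label{blowup}
Let $1<p<p_S$. If \eqref{P} is solvable for a sequence $\lambda_k\to\infty$, then \eqref{LE} has a bounded solution in $C^2(\overline{\Hs})\cap L^q(\Hs)$.
\end{proposition}
\begin{proof}
Let $u_k$ be the solutions, translated as in Lemma \ref{stable}, and put
\[
t_k=\|u_k\|_\infty^{-(p-1)/2},\qquad U_k(x)=t_k^{2/(p-1)}u_k(t_kx).
\]
Then $U_k$ solves \eqref{Pm} with $m_k=t_k^2$ and $\gamma_k=t_k\lambda_k$, and $\max U_k=U_k(0,y_k)=1$ for some $y_k\geq0$. By Lemma \ref{growth}, $\gamma_k\leq C_N$. Hence $m_k\to0$, and we may assume $\gamma_k\to\gamma\in[0,\infty)$.

If $\{y_k\}$ were unbounded, a subsequence of $U_k(\cdot+y_ke_N)$ would converge to a positive solution in $\R^N$, which is impossible. So $\{y_k\}$ is bounded. By elliptic estimates up to the boundary, a subsequence of $U_k$ converges in $C^2_{loc}(\overline{\Hs})$ to a function $U$ with
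\[
-\Delta U=U^p,\quad 0<U\leq1\ \mbox{ in }\Hs,\qquad U_y=\gamma U\ \mbox{ on }\partial\Hs.
\]
Even reflection excludes $\gamma=0$.

To see that $U\in L^q$, consider the set $\{x\in\Hs:R\leq|x|\leq2R\}$. On its part where $y\geq R/2$, \eqref{pqs} gives $U^q\leq CR^{-M}$. At each remaining point, $|x_i|\geq R/(2\sqrt N)$ for some $i\leq N-1$. So the remaining part is covered by a bounded number of balls of radius $R/(8\sqrt N)$ to which \eqref{local} applies, and \eqref{local} passes from $U_k$ to $U$. Thus
\[
\int_{\{R\leq|x|\leq2R\}\cap\Hs}U^q\leq CR^{N-M}.
\]
Since $M>N$, summing over $R=2^j$, $j\geq0$, gives $U\in L^q(\Hs)$. The function $\gamma^{-2/(p-1)}U(x/\gamma)$ is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Part (ii) follows from Theorem \ref{thm1} and Proposition \ref{blowup}.

For (i), let $U\in C^2(\overline{\Hs})\cap L^q(\Hs)$ solve \eqref{LE}, and set
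\[
X=\int|\nabla_{x'}U|^2,\qquad Y=\int U_y^2,\qquad Z=\int_\partial U^2,\qquad I=\int U^q.
\]
Let $\zeta_R$ be as in \eqref{cutoff}. Testing with $U\zeta_R^2$ gives
\[
\int|\nabla(U\zeta_R)|^2+\int_\partial U^2\zeta_R^2=\int U^q\zeta_R^2+\int U^2|\nabla\zeta_R|^2.
\]
By H\"older's inequality the last term is $O(R^{2N/M-2})$, which tends to zero. Hence $X$, $Y$, $Z$ are finite and
\begin{equation}\label{nehari}
X+Y+Z=I.
\end{equation}

Let $a$ be a smooth compactly supported vector field with $a_N=0$ on $\partial\Hs$. Multiplying the equation by $a\cdot\nabla U$ and integrating by parts, we get
\[
\int\Big[\sum_{i,j=1}^N\partial_ia_j\,\partial_iU\partial_jU-\Big(\frac{|\nabla U|^2}2-\frac{U^q}q\Big)\operatorname{div}a\Big]=\frac12\int_\partial U^2\sum_{i=1}^{N-1}\partial_ia_i.
\]
We choose $a(x)=\zeta_R(x)\,(x',2y)$, whose derivatives are bounded uniformly in $R$. By dominated convergence,
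\[
X+2Y-\frac{N+1}2(X+Y)+\frac{N+1}qI=\frac{N-1}2Z.
\]
Together with \eqref{nehari}, this becomes
\[
Y+\Big(\frac{N+1}{p+1}-\frac{N-1}2\Big)I=0.
\]
For $p\leq\frac{N+3}{N-1}$ the coefficient of $I$ is nonnegative. Hence $Y=0$, so $U$ does not depend on $y$. This is impossible for a positive function in $L^q(\Hs)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
If \eqref{P} were solvable for arbitrarily large $\lambda$, Proposition \ref{blowup} would give a solution of \eqref{LE} which is excluded by Theorem \ref{thm4}(i).
\end{proof}

\end{document}
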